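\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Cmax}{C^*_{\max}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}

\title[A noncommutative Arens--Royden theorem]{Maximal $C^*$-covers and a
noncommutative Arens--Royden theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a unital operator algebra, not necessarily self-adjoint. We prove
that the inclusion of $A$ into its maximal $C^*$-cover induces an isomorphism
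in topological $K$-theory. We deduce an Oka principle for crossed products of
commutative operator algebras by torsion-free groups with the Haagerup
property, and we compute the $K$-theory of the universal $C^*$-algebra of a
commuting row contraction satisfying polynomial equations.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Arens63} and~\cite{Royden}, Arens and Royden proved that the
components of the invertible group of a commutative unital Banach algebra $A$
can be read off from its character space $X$. Grauert's Oka
principle~\cite{Grauert} made it possible to treat matrices as well. By the
work of Arens~\cite{Arens66} and Novodvorskii~\cite{Novodvorskii}, the Gelfand
transform induces an isomorphism
\begin{equation}\label{eq:gelfand}
K_*(A)\longrightarrow K_*(C(X)).
\end{equation}
We refer to Taylor~\cite{Taylor} for a full account. The range of the Gelfand
transform need not be dense, and the proofs pass through the theory of Stein
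spaces.

The principal noncommutative results in this direction compare an algebra with
a dense subalgebra. The density theorem applies when the subalgebra is closed
under inverses. Bost~\cite{Bost} showed that this hypothesis can sometimes be
dropped. For a strongly continuous isometric action of $\mathbb R^n$ on a
Banach algebra, he proved that the elements whose orbits extend holomorphically
to a tube form a subalgebra with the same $K$-theory, and he applied this to
crossed products.

To extend \eqref{eq:gelfand} itself, one needs a replacement for $C(X)$. An
operator algebra $A$ has a canonical one. Its maximal $C^*$-cover $\Cmax(A)$,
studied by Blecher~\cite{Blecher}, is the $C^*$-algebra whose representations
are the completely contractive representations of $A$. For the disc algebra, it
is the universal unital $C^*$-algebra generated by a contraction. The
$K$-theory of such algebras can be computed when an explicit homotopy or a free
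product decomposition is available; see Duncan~\cite{Duncan} for algebras of
directed graphs. We ask whether $A$ and $\Cmax(A)$ always have the same
$K$-theory, and our first main result answers this with no hypothesis on $A$.

\begin{maintheorem}\label{thm:A}
For every unital operator algebra $A$, the inclusion $A\subseteq\Cmax(A)$
induces isomorphisms
\[
K_i(A)\longrightarrow K_i(\Cmax(A)),\qquad i=0,1.
\]
\end{maintheorem}

We have not seen this question posed in print, and we do not claim to resolve a
named conjecture.

Theorem~\ref{thm:A} can be used in both directions. It shows that
$K_*(\Cmax(A))$ depends only on the Banach algebra $A$, although $\Cmax(A)$
depends on all the matrix norms. It also carries theorems about $C^*$-algebras
over to algebras with no involution. We apply it to the full crossed products
of Katsoulis--Ramsey~\cite{KR}, using the theorem of
Higson--Kasparov~\cite{HK}.

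\begin{maintheorem}\label{thm:B}
Let $\Gamma$ be a countable group with the Haagerup property, acting by
completely isometric automorphisms on separable unital operator algebras $A$
and $B$. Let $\theta\colon A\to B$ be a unital, equivariant, completely
contractive homomorphism. Assume that $\theta$ induces an isomorphism
$K_*(A\rtimes F)\to K_*(B\rtimes F)$ for every finite subgroup $F\leq\Gamma$.
Then it induces an isomorphism
\[
K_*(A\rtimes\Gamma)\longrightarrow K_*(B\rtimes\Gamma).
\]
In particular, if $\Gamma$ is torsion-free and $A$ is commutative with
character space $X$, then the Gelfand transform induces an isomorphism
$K_*(A\rtimes\Gamma)\to K_*(C(X)\rtimes\Gamma)$.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} uses no complex analysis. Its main step,
Theorem~\ref{thm:positivity}, says that a matrix $x$ over $A+A^*$ which is
invertible over $\Cmax(A)$ can be multiplied by a matrix over $A$ so that the
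product has strictly positive real part. The suitable multipliers form a convex
set, and this allows us to follow them along a homotopy. The shape of this
criterion goes back to the theorem of Widom~\cite{Widom} and
Devinatz~\cite{Devinatz} on invertible Toeplitz operators. We prove it by cone
separation and the GNS construction, a method familiar from
Agler~\cite{Agler}, followed by a compression as in Sarason~\cite{Sarason}. The
reduction to matrices over $A+A^*$ is Higman's linearization~\cite{Higman},
used in the same way as in the proof of Bott periodicity by
Atiyah--Bott~\cite{AB}.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} recalls the maximal cover and collects four lemmas.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:positivity}.
Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:B} and a
six-term sequence for free products. It ends with two examples, the second of
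which shows that the maximal cover cannot be replaced by an arbitrary cover in
which $A$ is closed under inverses.

\section{Notation and preliminaries}\label{sec:prelim}

An \emph{operator algebra} is a norm-closed subalgebra $A\subseteq B(H)$, with
the inherited matrix norms. Except in Remark~\ref{rem:nonunital}, it contains
the identity operator. A \emph{representation} of $A$ is a unital completely
contractive homomorphism into some $B(K)$. If $u$ and $u^{-1}$ are contractions
in $A$, then every representation sends $u$ to a unitary. Consequently, a
representation restricts to a $*$-homomorphism on every unital $C^*$-subalgebra
of $A$.

The \emph{maximal $C^*$-cover} $\Cmax(A)$ is a unital $C^*$-algebra that
contains $A$ unitally and completely isometrically, is generated by $A$, and
has the property that every representation of $A$ extends to a
$*$-representation of $\Cmax(A)$. It exists and is determined by these
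properties; see \cite[Proposition~2.4.2]{BLM}. A unital completely contractive
homomorphism $A\to B$ extends uniquely to a $*$-homomorphism
$\Cmax(A)\to\Cmax(B)$. If $A$ is a $C^*$-algebra, then $\Cmax(A)=A$.

Throughout the paper we write
\[
C=\Cmax(A),\qquad S=A+A^*\subseteq C.
\]
For $y\in M_n(C)$, let $\re y=(y+y^*)/2$. The notation $y>0$ means that $y$ is
positive and invertible. We use the same symbol for a representation and for
its matrix amplifications.

For a unital Banach algebra $B$, recall that
$K_1(B)=\varinjlim\pi_0(\GL_n(B))$. Bott periodicity gives a natural
isomorphism
\begin{equation}\label{eq:bott}
K_1(C(\mathbb T,B))\cong K_1(B)\oplus K_0(B);
\end{equation}
see \cite[Section~9]{Blackadar}.

We need three constructions. First, $C(\mathbb T,A)$ is an operator algebra as
a subalgebra of $C(\mathbb T,C)$. Second, an action $\alpha$ of a discrete
group $\Gamma$ on $A$ by completely isometric automorphisms extends to $C$. The
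\emph{full crossed product} $A\rtimes\Gamma$ is the closed span of
$\{au_g:a\in A,\ g\in\Gamma\}$ in the full $C^*$-crossed product
$C\rtimes\Gamma$. Third, the \emph{free product} $A*B$ of two operator algebras
is the closed subalgebra generated by $A$ and $B$ in the full unital free
product $\Cmax(A)*\Cmax(B)$. The following identifications are known
(see~\cite{Blecher,KR}), and we include the short proofs.

\begin{lemma}\label{lem:covers}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Cmax(C(\mathbb T,A))=C(\mathbb T,C)$.
\item $\Cmax(A\rtimes\Gamma)=C\rtimes\Gamma$.
\item $\Cmax(A*B)=\Cmax(A)*\Cmax(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the operator algebra generates the $C^*$-algebra on the right, so
it suffices to extend a given representation $\pi$. Let $\widetilde\pi$ be the
$*$-representation of $C$ extending $\pi|_A$.

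(i) The $C^*$-algebra $\pi(C(\mathbb T))$ commutes with $\pi(A)$, and hence
with $\widetilde\pi(C)$. We obtain a $*$-representation of
$C(\mathbb T)\otimes C=C(\mathbb T,C)$. It agrees with $\pi$ on the algebraic
tensor product of $C(\mathbb T)$ and $A$, which is dense in $C(\mathbb T,A)$.

(ii) Each $\pi(u_g)$ is unitary. The $*$-representations
$\operatorname{Ad}\pi(u_g)\circ\widetilde\pi$ and $\widetilde\pi\circ\alpha_g$
agree on $A$, hence on $C$. The integrated form of this covariant pair extends
$\pi$.

(iii) Extend $\pi|_A$ and $\pi|_B$ to the two maximal covers and take the free
product of the extensions.
\end{proof}

The next lemma converts positivity into invertibility inside $A$.

\begin{lemma}\label{lem:accretive}
Let $y\in M_n(C)$ satisfy $\re y>0$. Then the line segment from $y$ to $1$ lies
in $\GL_n(C)$. If $y\in M_n(A)$, then $y\in\GL_n(A)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\re y\geq\delta1$. For small $t>0$,
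\[
\|1-ty\|^2=\|1-2t\re y+t^2y^*y\|\leq1-2t\delta+t^2\|y\|^2<1.
\]
The Neumann series shows that $y$ has an inverse in the closed algebra
generated by $1$ and $y$. Every point of the segment also has strictly positive
real part.
\end{proof}

Although compression is not multiplicative on $C$, its restriction to $S$
sometimes extends to a $*$-representation. This is the property of the maximal
cover on which our argument rests.

\begin{lemma}\label{lem:compression}
Let $\pi$ be a unital $*$-representation of $C$ on $H$. Let $L\subseteq H$ be a
nonzero closed subspace invariant under $\pi(A)^*$, and let $P$ be the
projection onto $L$. Then there is a unital $*$-representation $\rho$ of $C$ on
$L$ such that
\[
\rho(s)=P\pi(s)|_L\qquad(s\in S).
\]
\end{lemma}

\begin{proof}
Since $L^\perp$ is invariant under $\pi(A)$, we have $P\pi(a)=P\pi(a)P$ for
$a\in A$. Thus $a\mapsto P\pi(a)|_L$ is multiplicative. It is also unital and
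completely contractive, so it extends to a $*$-representation $\rho$ of $C$.
Taking adjoints gives the formula on $A^*$.
\end{proof}

\begin{definition}
A \emph{pencil} is a square matrix with entries in $S$. It is
\emph{invertible} if it is invertible as a matrix over $C$. A \emph{monomial}
in $M_n(C)$ is a finite product of pencils of size $n$.
\end{definition}

The set $M_n(S)$ is self-adjoint, contains the scalar matrices, and generates
$M_n(C)$ as a $C^*$-algebra. Hence the monomials span a dense subspace of
$M_n(C)$. We will use linearization in the following form.

\begin{lemma}\label{lem:linearization}
Let $y_1,\ldots,y_k\in M_n(C)$ be monomials. There are $m\geq1$, a nilpotent
$z\in M_m(S)$, and scalar matrices $u_1,\ldots,u_k\in M_{n,m}$ and
$v\in M_{m,n}$ with the following property. Given $c\in M_n(S)$ and scalars
$f_1,\ldots,f_k$, put
\[
w=c+\sum_jf_jy_j,\qquad u=\sum_jf_ju_j,\qquad
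x=\begin{pmatrix}c&-u\\ v&1-z\end{pmatrix}.
\]
Then the pencil $x$ is invertible if and only if $w\in\GL_n(C)$, and in that
case $[x]=[w]$ in $K_1(C)$.
\end{lemma}

\begin{proof}
For a single monomial $y=s_1\cdots s_r$, let $z$ be the $(r+1)\times(r+1)$
block matrix with $s_i$ in position $(i,i+1)$ and zeros elsewhere. The
$(1,r+1)$ block of $(1-z)^{-1}$ is $y$. Thus $y=u(1-z)^{-1}v$, where
$u=(1,0,\ldots,0)$ and $v=(0,\ldots,0,1)^{\mathsf T}$. For several monomials,
take the direct sum of the matrices $z$, stack the columns $v$, and extend each
row $u$ by zeros. This gives $y_j=u_j(1-z)^{-1}v$ for every $j$.

It follows that $w=c+u(1-z)^{-1}v$, and therefore
\[
x=\begin{pmatrix}1&-u(1-z)^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}w&0\\0&1-z\end{pmatrix}
\begin{pmatrix}1&0\\(1-z)^{-1}v&1\end{pmatrix}.
\]
The two outer factors and $1-z$ have the form $1+N$ with $N$ nilpotent, so they
are joined to $1$ by the paths $1+tN$ of invertible elements.
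\end{proof}

\section{Positivity and $K$-theory}\label{sec:positivity}

For a pencil $x\in M_n(S)$, define
\[
\Omega(x)=\{a\in M_n(A):\re(ax)>0\}.
\]
This is a convex set, and for fixed $a$ the condition $a\in\Omega(x)$ is open
in $x$. We first determine when $\Omega(x)$ is nonempty.

\begin{theorem}\label{thm:positivity}
A pencil $x\in M_n(S)$ is left invertible in $M_n(C)$ if and only if
$\Omega(x)\neq\varnothing$.
\end{theorem}

\begin{proof}
If $a\in\Omega(x)$, then $ax$ is invertible by Lemma~\ref{lem:accretive}, so
$x$ is left invertible.

Suppose now that $\Omega(x)$ is empty. In the real Banach space of self-adjoint
elements of $M_n(C)$, the subspace
\[
V=\{\re(ax):a\in M_n(A)\}
\]
is then disjoint from the open convex cone $\{y:y>0\}$. By the Hahn--Banach
theorem, some continuous real functional vanishes on $V$ and is strictly
positive on this cone. After normalizing and extending it complex linearly, we
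obtain a state $\varphi$ on $M_n(C)$ with $\re\varphi(ax)=0$ for every
$a\in M_n(A)$. Replacing $a$ by $ia$ gives
\begin{equation}\label{eq:annihilate}
\varphi(ax)=0\qquad(a\in M_n(A)).
\end{equation}

The GNS representation of $\varphi$ is the amplification of a unital
$*$-representation $\pi$ of $C$ on a Hilbert space $H$. Let
$\xi=(\xi_1,\ldots,\xi_n)\in H^n$ be the cyclic unit vector, and put
\[
L=\overline{\operatorname{span}}\{\pi(a)^*\xi_j:a\in A,\ 1\leq j\leq n\}.
\]
This subspace is invariant under $\pi(A)^*$, and it contains each $\xi_j$
because $A$ is unital. By considering matrices with one nonzero entry, we see
that the vectors $\pi(a)^*\xi$, $a\in M_n(A)$, span a dense subspace of $L^n$.
Equation~\eqref{eq:annihilate} says that
\[
\langle\pi(x)\xi,\pi(a)^*\xi\rangle=0\qquad(a\in M_n(A)).
\]
Hence $\pi(x)\xi$ is orthogonal to $L^n$.

Let $\rho$ be the $*$-representation of $C$ on $L$ given by
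Lemma~\ref{lem:compression}. Since the entries of $x$ lie in $S$ and
$\xi\in L^n$, the vector $\rho(x)\xi$ is the orthogonal projection of
$\pi(x)\xi$ onto $L^n$. Thus $\rho(x)\xi=0$, and $x$ is not left invertible.
\end{proof}

The same theorem shows that the multipliers are invertible over $A$, and not
only over $C$.

\begin{corollary}\label{cor:inverse}
The following hold for every $n\geq1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $M_n(A)\cap\GL_n(C)=\GL_n(A)$.
\item If $x\in M_n(S)$ is an invertible pencil, then $\Omega(x)$ is a nonempty
convex subset of $\GL_n(A)$, and $[x]=[a^{-1}]$ in $K_1(C)$ for every
$a\in\Omega(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) An element $b\in M_n(A)\cap\GL_n(C)$ is an invertible pencil, so there is
$a\in\Omega(b)$. Lemma~\ref{lem:accretive} gives $ab\in\GL_n(A)$. Therefore
$b^{-1}=(ab)^{-1}a\in M_n(A)$.

(ii) The set $\Omega(x)$ is nonempty by Theorem~\ref{thm:positivity}. If
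$a\in\Omega(x)$, then $ax$ is joined to $1$ in $\GL_n(C)$ by
Lemma~\ref{lem:accretive}. Hence $a=(ax)x^{-1}\in\GL_n(C)$ and $[a]+[x]=0$.
By (i), $a\in\GL_n(A)$.
\end{proof}

Convexity now turns a path of pencils into a path over $A$. No stabilization is
needed for this step.

\begin{proposition}\label{prop:paths}
Let $(x_t)_{0\leq t\leq1}$ be a continuous path of invertible pencils in
$M_n(S)$ with $x_0,x_1\in\GL_n(A)$. Then $x_0$ and $x_1$ are joined by a path
in $\GL_n(A)$.
\end{proposition}

\begin{proof}
As $a$ ranges over $M_n(A)$, the sets $\{t:a\in\Omega(x_t)\}$ are open, and
they cover $[0,1]$ by Theorem~\ref{thm:positivity}. We can therefore choose
$0=t_0<\cdots<t_k=1$ and $a_1,\ldots,a_k\in M_n(A)$ such that
\[
a_j\in\Omega(x_t)\qquad(t_{j-1}\leq t\leq t_j).
\]
Put $a_0=x_0^{-1}\in\Omega(x_0)$ and $a_{k+1}=x_1^{-1}\in\Omega(x_1)$. For
$0\leq j\leq k$, both $a_j$ and $a_{j+1}$ belong to $\Omega(x_{t_j})$. By
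Corollary~\ref{cor:inverse}, the segment between them lies in $\GL_n(A)$. These
segments join $x_0^{-1}$ to $x_1^{-1}$, and taking inverses gives the required
path.
\end{proof}

We are ready to prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We begin with $K_1$.

\emph{Surjectivity.} Since $\GL_n(C)$ is open, every class in $K_1(C)$ is
represented by an invertible linear combination $w$ of monomials.
Lemma~\ref{lem:linearization}, with $c=0$, gives an invertible pencil $x$ with
$[x]=[w]$. By Corollary~\ref{cor:inverse}(ii), this class comes from $K_1(A)$.

\emph{Injectivity.} Let $a\in\GL_n(A)$ have trivial class in $K_1(C)$. After
increasing $n$, there is a path $(w_t)$ in $\GL_n(C)$ with $w_0=a$ and $w_1=1$.
Let $c_t=(1-t)a+t1\in M_n(A)$. The function $t\mapsto w_t-c_t$ vanishes at both
endpoints. It is thus a uniform limit of finite sums $\sum_jf_j(t)y_j$, where
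the $y_j$ are monomials and the $f_j$ are continuous scalar functions vanishing
at $0$ and $1$. A sufficiently small uniform perturbation of $(w_t)$ remains
invertible, so we may assume that
\[
w_t=c_t+\sum_jf_j(t)y_j .
\]
Apply Lemma~\ref{lem:linearization} to the $y_j$ and write
$u(t)=\sum_jf_j(t)u_j$. Then
\[
x_t=\begin{pmatrix}c_t&-u(t)\\ v&1-z\end{pmatrix},\qquad0\leq t\leq1,
\]
is a continuous path of invertible pencils. For $t\in\{0,1\}$ we have $u(t)=0$,
and $c_t$ is invertible. For these two values of $t$, the invertible pencils
\[
\begin{pmatrix}c_t&0\\ rv&1-rz\end{pmatrix},\qquad0\leq r\leq1,
\]
join $c_t\oplus1_m$ to $x_t$. Concatenating the three paths, we join
$a\oplus1_m$ to $1_{n+m}$ through invertible pencils.
Proposition~\ref{prop:paths} gives $[a]=0$ in $K_1(A)$.

We have proved the assertion about $K_1$ for every unital operator algebra.
Apply it to $C(\mathbb T,A)$. By Lemma~\ref{lem:covers}(i), the map
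\[
K_1(C(\mathbb T,A))\longrightarrow K_1(C(\mathbb T,C))
\]
is an isomorphism. Under \eqref{eq:bott}, it is the direct sum of the maps
$K_1(A)\to K_1(C)$ and $K_0(A)\to K_0(C)$. Hence the latter is an isomorphism
as well.
\end{proof}

\begin{remark}\label{rem:nonunital}
The unit is not essential. Let $A^1$ be the algebra obtained by adjoining a new
unit to an arbitrary operator algebra $A$. By Meyer's theorem~\cite{Meyer},
every completely contractive homomorphism from $A$ into $B(H)$ extends to a
representation of $A^1$. Hence $\Cmax(A^1)=\Cmax(A)^1$. The conclusion of
Theorem~\ref{thm:A} for $A$ follows from the conclusion for $A^1$ by split
exactness of $K$-theory.
\end{remark}

\section{Applications}\label{sec:applications}

Suppose that $A$ is commutative with character space $X$. Characters are
completely contractive, so the Gelfand transform is completely contractive and
extends to a $*$-homomorphism $\Cmax(A)\to C(X)$. Theorem~\ref{thm:A} and the
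classical isomorphism \eqref{eq:gelfand} give the following.

\begin{corollary}\label{cor:commutative}
If $A$ is a commutative unital operator algebra with character space $X$, then
$\Cmax(A)\to C(X)$ induces an isomorphism in $K$-theory.
\end{corollary}

For crossed products we use two results about a countable group $\Gamma$ and
separable $\Gamma$-$C^*$-algebras.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\Gamma$ has the Haagerup property, then the assembly map
\[
K_*^{\mathrm{top}}(\Gamma;D)\longrightarrow K_*(D\rtimes\Gamma)
\]
to the full crossed product is an isomorphism for every $D$~\cite{HK}. This map
is natural in $D$.
\item If an equivariant $*$-homomorphism $D_1\to D_2$ induces an isomorphism
$K_*(D_1\rtimes F)\to K_*(D_2\rtimes F)$ for every finite subgroup
$F\leq\Gamma$, then it induces an isomorphism
$K_*^{\mathrm{top}}(\Gamma;D_1)\to K_*^{\mathrm{top}}(\Gamma;D_2)$. This is the
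going-down principle of Chabert--Echterhoff--Oyono-Oyono~\cite{CEO}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The homomorphism $\theta$ extends to an equivariant $*$-homomorphism
$\Cmax(A)\to\Cmax(B)$ of separable $C^*$-algebras. For every subgroup
$\Lambda\leq\Gamma$, we obtain a commutative square
\[
\begin{array}{ccc}
K_*(A\rtimes\Lambda)&\longrightarrow&K_*(B\rtimes\Lambda)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
K_*(\Cmax(A)\rtimes\Lambda)&\longrightarrow&K_*(\Cmax(B)\rtimes\Lambda).
\end{array}
\]
Its vertical arrows are isomorphisms by Lemma~\ref{lem:covers}(ii) and
Theorem~\ref{thm:A}. When $\Lambda$ is finite, the top arrow is an isomorphism
by hypothesis, and hence so is the bottom arrow. By (a) and (b), the bottom
arrow is then an isomorphism for $\Lambda=\Gamma$. The same follows for the top
arrow.

For the last assertion, take $B=C(X)$ and let $\theta$ be the Gelfand
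transform. It is equivariant for the induced action on $X$, and $C(X)$ is
separable because $A$ is. The only finite subgroup is the trivial one, for
which the hypothesis is \eqref{eq:gelfand}.
\end{proof}

\begin{remark}
The first assertion of Theorem~\ref{thm:B} fails without some assumption on
$\Gamma$, already for $C^*$-algebras. Let $\Gamma$ be an infinite torsion-free
group with property~\textup{(T)}. Choose a compact metrizable $\Gamma$-space
with no invariant probability measure, and let $Y$ be its space of probability
measures. Since $Y$ is contractible, $\mathbb C\to C(Y)$ induces an isomorphism
in $K$-theory. Taking barycenters shows that $Y$ has no invariant probability
measure, so no covariant representation of $C(Y)$ has a nonzero invariant
vector. The Kazhdan projection of $C^*(\Gamma)$ therefore maps to zero in
$C(Y)\rtimes\Gamma$, whereas the trivial representation shows that its class in
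$K_0(C^*(\Gamma))$ is nonzero.
\end{remark}

Free products can be treated in the same way.

\begin{corollary}
For separable unital operator algebras $A$ and $B$, there is an exact sequence
\[
\begin{aligned}
0\to K_1(A)\oplus K_1(B)&\to K_1(A*B)\to\mathbb Z\\
&\to K_0(A)\oplus K_0(B)\to K_0(A*B)\to0,
\end{aligned}
\]
in which $1\in\mathbb Z$ is sent to $([1_A],-[1_B])$.
\end{corollary}

\begin{proof}
For the full unital free product of two separable unital $C^*$-algebras, this
is the six-term sequence of Germain~\cite{Germain} and Thomsen~\cite{Thomsen}.
Apply it to $\Cmax(A)$ and $\Cmax(B)$, and use Lemma~\ref{lem:covers}(iii) and
Theorem~\ref{thm:A}.
\end{proof}

Our first example computes the $K$-theory of a family of universal
$C^*$-algebras.

\begin{example}
Let $p_1,\ldots,p_k\in\mathbb C[z_1,\ldots,z_d]$, and assume that
\[
X=\Bigl\{z\in\mathbb C^d:\sum_i|z_i|^2\leq1,\ p_1(z)=\cdots=p_k(z)=0\Bigr\}
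\]
is nonempty. Let $D$ be the universal unital $C^*$-algebra generated by
$T_1,\ldots,T_d$ subject to
\[
T_iT_j=T_jT_i,\qquad\sum_iT_iT_i^*\leq1,\qquad p_1(T)=\cdots=p_k(T)=0.
\]
No commutation with the adjoints is imposed. Let $A$ be the closed unital
subalgebra generated by the $T_i$. The inequality says that the row
$(T_1,\ldots,T_d)$ is a contraction, so every representation of $A$ preserves
all the relations. Hence $D=\Cmax(A)$, and the character space of $A$ is $X$.
By Corollary~\ref{cor:commutative}, sending the $T_i$ to the coordinate
functions gives
\[
K_*(D)\cong K^*(X).
\]

For instance, take the single equation $z_1^2+\cdots+z_d^2=r^2$ with $0<r<1$.
Writing $z=x+iy$ with $x,y\in\mathbb R^d$, it becomes $|x|^2=r^2+|y|^2$ and
$x\cdot y=0$. The maps
\[
x+iy\longmapsto\sqrt{r^2+t^2|y|^2}\,\frac{x}{|x|}+ity,\qquad0\leq t\leq1,
\]
preserve these equations and do not increase the Euclidean norm. They retract
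$X$ onto the real sphere of radius $r$. Thus $K_*(D)\cong K^*(S^{d-1})$.
\end{example}

The last example shows that Corollary~\ref{cor:inverse}(i) alone would not give
Theorem~\ref{thm:A}.

\begin{example}
Let $A$ be the disc algebra, so that $K_0(A)=\mathbb Z$ and $K_1(A)=0$. Its
smallest $C^*$-cover is $C(\mathbb T)$, which has $K_1=\mathbb Z$. This can be
attributed to the coordinate function $z$ becoming invertible.

Now let $V$ be the unilateral shift on $\ell^2$, and let $D$ be the unital
$C^*$-algebra generated by $z\oplus V$ in
$C(\overline{\mathbb D})\oplus B(\ell^2)$. The map $f\mapsto f\oplus f(V)$
embeds $A$ completely isometrically into $D$, and its range generates $D$. If a
matrix over $A$ is invertible over $D$, then it is invertible at every point of
$\overline{\mathbb D}$, and hence invertible over $A$. So $A$ is closed under
inverses in $D$ at all matrix levels.

The self-commutator of $z\oplus V$ is $0\oplus e$ for a rank-one projection
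$e$. Since $V$ is irreducible, $D$ contains $0\oplus\mathcal K(\ell^2)$. For
every $f\oplus T\in D$, the Toeplitz symbol of $T$ is $f|_{\mathbb T}$, so $T$
is compact when $f=0$. We obtain an exact sequence
\[
0\longrightarrow\mathcal K(\ell^2)\longrightarrow D
\longrightarrow C(\overline{\mathbb D})\longrightarrow0.
\]
Both the ideal and the quotient have $K_0=\mathbb Z$ and $K_1=0$. Consequently
$K_0(D)\cong\mathbb Z^2$, which is not isomorphic to $K_0(A)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Agler} J.~Agler, \emph{On the representation of certain holomorphic
functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990),
47--66.

\bibitem{Arens63} R.~Arens, \emph{The group of invertible elements of a
commutative Banach algebra}, Studia Math. (Ser. Specjalna) \textbf{1} (1963),
21--23.

\bibitem{Arens66} R.~Arens, \emph{To what extent does the space of maximal
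ideals determine the algebra?}, Function Algebras (Tulane, 1965),
Scott-Foresman, 1966, 164--168.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{On the periodicity theorem for
complex vector bundles}, Acta Math. \textbf{112} (1964), 229--247.

\bibitem{Blackadar} B.~Blackadar, \emph{$K$-theory for operator algebras},
2nd ed., Cambridge University Press, 1998.

\bibitem{Blecher} D.~P.~Blecher, \emph{Modules over operator algebras, and the
maximal $C^*$-dilation}, J. Funct. Anal. \textbf{169} (1999), 251--288.

\bibitem{BLM} D.~P.~Blecher and C.~Le~Merdy, \emph{Operator algebras and their
modules}, Oxford University Press, 2004.

\bibitem{Bost} J.-B.~Bost, \emph{Principe d'Oka, $K$-th\'eorie et syst\`emes
dynamiques non commutatifs}, Invent. Math. \textbf{101} (1990), 261--333.

\bibitem{CEO} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono, \emph{Going-down
functors, the K\"unneth formula, and the Baum--Connes conjecture}, Geom. Funct.
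Anal. \textbf{14} (2004), 491--528.

\bibitem{Devinatz} A.~Devinatz, \emph{Toeplitz operators on $H^2$ spaces},
Trans. Amer. Math. Soc. \textbf{112} (1964), 304--317.

\bibitem{Duncan} B.~L.~Duncan, \emph{Universal operator algebras of directed
graphs}, Houston J. Math. \textbf{33} (2007).

\bibitem{Germain} E.~Germain, \emph{$KK$-theory of the full free product of
unital $C^*$-algebras}, J. Reine Angew. Math. \textbf{485} (1997), 1--10.

\bibitem{Grauert} H.~Grauert, \emph{Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

\bibitem{Higman} G.~Higman, \emph{The units of group-rings}, Proc. London Math.
Soc. \textbf{46} (1940), 231--248.

\bibitem{HK} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for
groups which act properly and isometrically on Hilbert space}, Invent. Math.
\textbf{144} (2001), 23--74.

\bibitem{KR} E.~G.~Katsoulis and C.~Ramsey, \emph{Crossed products of operator
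algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019), no.~1240.

\bibitem{Meyer} R.~Meyer, \emph{Adjoining a unit to an operator algebra},
J. Operator Theory \textbf{46} (2001), 281--288.

\bibitem{Novodvorskii} M.~E.~Novodvorskii, \emph{Certain homotopical invariants
of spaces of maximal ideals}, Mat. Zametki \textbf{1} (1967), 487--494.

\bibitem{Royden} H.~L.~Royden, \emph{Function algebras}, Bull. Amer. Math. Soc.
\textbf{69} (1963), 281--298.

\bibitem{Sarason} D.~Sarason, \emph{On spectral sets having connected
complement}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 289--299.

\bibitem{Taylor} J.~L.~Taylor, \emph{Topological invariants of the maximal
ideal space of a Banach algebra}, Adv. Math. \textbf{19} (1976), 149--206.

\bibitem{Thomsen} K.~Thomsen, \emph{On the $KK$-theory and the $E$-theory of
amalgamated free products of $C^*$-algebras}, J. Funct. Anal. \textbf{201}
(2003), 30--56.

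\bibitem{Widom} H.~Widom, \emph{Inversion of Toeplitz matrices II}, Illinois J.
Math. \textbf{4} (1960), 88--99.

\end{thebibliography}
\end{document}
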